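\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}
\calclayout

\title{A direct approach to the homotopy category of injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{Thm}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\Inj}{\operatorname{Inj}\nolimits}
\newcommand{\Ind}{\operatorname{Ind}\nolimits}
\newcommand{\fp}{\operatorname{fp}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\HOM}{\operatorname{\mathcal H\mathit{om}}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Cone}{\operatorname{Cone}\nolimits}
\newcommand{\Thick}{\operatorname{Thick}\nolimits}
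\newcommand{\id}{\operatorname{id}\nolimits}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}

\def\A{{\mathsf A}}
\def\C{{\mathsf C}}
\def\F{{\mathsf F}}
\def\N{{\mathsf N}}
\def\Sc{{\mathsf S}}
\def\T{{\mathsf T}}
\def\W{{\mathsf W}}
\def\bfC{{\mathbf C}}
\def\bfD{{\mathbf D}}
\def\bfK{{\mathbf K}}
\def\bfi{{\mathbf i}}
\def\bbZ{{\mathbb Z}}

\begin{document}

\begin{abstract}
  A theorem of Krause and \v{S}\v{t}ov\'i\v{c}ek says that the
  homotopy category of injectives of a locally coherent Grothendieck
  category is compactly generated, and that its compact objects form
  the bounded derived category of the finitely presented objects. We
  give a short and elementary proof. A complex is turned into a
  complex of injectives by iterating a single pushout, and compactness
  is read off from this construction. The same construction yields
  Krause's description, for uncountable $\alpha$, of the
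  $\alpha$-compact objects in the derived category and in the homotopy
  category of injectives of an arbitrary Grothendieck category.
\end{abstract}

\subjclass[2020]{18G80 (primary), 16E35, 18C35, 18E10}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a Grothendieck abelian category $\A$, with derived category
$\bfD(\A)$ and homotopy category of injectives $\bfK(\Inj\A)$. For a
regular cardinal $\alpha$, we write $\A^\alpha$ for the
$\alpha$-presentable objects of $\A$ and $\T^\alpha$ for the
$\alpha$-compact objects of a triangulated category $\T$. When
$\alpha=\aleph_0$ we write $\fp\A$ and $\T^c$ instead. The purpose of
this note is to give direct proofs of the two main results of Krause's
paper \cite{Kr2015}. The first one is also due to
\v{S}\v{t}ov\'i\v{c}ek \cite{St2014}.

\begin{Thm}[$\alpha=\aleph_0$]
  If $\fp\A$ is abelian and generates $\A$, then $\bfK(\Inj\A)$ is
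  compactly generated, and passing to $\bfD(\A)$ gives a triangle
  equivalence $\bfK(\Inj\A)^c\xto{\sim}\bfD^b(\fp\A)$.
\end{Thm}

\begin{Thm}[$\alpha>\aleph_0$]
  If $\alpha$ is an uncountable regular cardinal such that $\A^\alpha$
  is abelian and generates $\A$, then both $\bfD(\A)$ and
  $\bfK(\Inj\A)$ are $\alpha$-compactly generated. Moreover:
  \begin{enumerate}
  \item The natural functor $\bfD(\A^\alpha)\to\bfD(\A)$ is an
    equivalence onto $\bfD(\A)^\alpha$.
  \item The left adjoint $\bfK(\A)\to\bfK(\Inj\A)$ of the inclusion
    restricts to a quotient functor
    $\bfK(\A^\alpha)\twoheadrightarrow\bfK(\Inj\A)^\alpha$.
  \end{enumerate}
\end{Thm}

These appear below as Theorem~\ref{th:compact} and
Corollary~\ref{co:alpha}.

The difficulty in the first theorem is that a coproduct of injective
objects need not be injective, so coproducts in $\bfK(\Inj\A)$ cannot
be formed degreewise as in the noetherian case \cite{Kr2005}. We know
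of three ways around this. Krause \cite{Kr2015} presents $\A$ as a
quotient of a functor category. He then uses K-injective resolutions
and minimal complexes to exhibit $\bfK(\Inj\A)$ as a Bousfield
localisation of the derived category of that functor category.
\v{S}\v{t}ov\'i\v{c}ek \cite{St2014} uses model structures and the
pure derived category to identify $\bfK(\Inj\A)$ with the derived
category of fp-injective objects. Positselski and
\v{S}\v{t}ov\'i\v{c}ek \cite{PS2024}, who treat abelian DG-categories,
use the coderived model structure and describe its trivial objects as
filtered colimits of finitely presented ones.

Our proof needs none of these tools. We embed the components of a
complex $Y$ into injectives, form a pushout, and repeat until we reach
a complex of injectives $\bfi Y$. Each step has a contractible
cokernel. If the components of $Y$ are fp-injective, then each step
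retains this property and is therefore degreewise pure. So for
finitely presented $X$ the cohomology of $\Hom_\A(X,-)$ never changes.
Taking for $Y$ a degreewise coproduct of complexes of injectives shows
that $\bfi X$ is compact.

Most ingredients have a history. The iteration is Grothendieck's
construction of enough injectives \cite{Gr1957}, applied to complexes.
Other transfinite constructions of $\bfi Y$ are due to Neeman
\cite{Ne2014} and, by way of cotorsion pairs, to Becker \cite{Be2014}
and others; filtrations by contractible complexes appear in
\cite[\S9]{PS2022}. Lemma~\ref{le:eklof} is a form of Eklof's lemma
\cite{Ek1977}. Proposition~\ref{pr:generate} goes back to
\v{S}\v{t}ov\'i\v{c}ek, and our proof condenses that of
\cite[Proposition~4.2]{Kr2015}. The idea of letting fp-injectives
stand in for coproducts of injectives comes from \cite{St2014}; see
also \cite{Po2017}. The strategy for the second theorem, factoring
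morphisms through small coacyclic complexes, is the one used in
\cite{PS2024} for $\alpha=\aleph_0$. What we add is the direct
induction in Proposition~\ref{pr:fpinj}, which is the source of the
simplification, and the factorisation argument for uncountable
$\alpha$ in Lemma~\ref{le:closure}.

Section~\ref{se:inj} contains the construction and the material common
to both theorems. The first theorem is proved in
Section~\ref{se:compact} and the second, independently, in
Section~\ref{se:alpha}. Beyond the basics of Grothendieck and
triangulated categories we quote only a few standard facts, which are
stated where they are used.

\section{Complexes of injectives}\label{se:inj}

In this section we resolve an arbitrary complex by injectives and give
a criterion for a complex of injectives to be contractible.

We write $\bfC(\A)$ for the category of cochain complexes and
$\HOM(X,Y)$ for the Hom complex, so that
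$H^n\HOM(X,Y)=\Hom_{\bfK(\A)}(X,Y[n])$. Objects of $\A$ are regarded
as complexes in degree zero. A \emph{chain} is an increasing family of
subobjects $(Y_j)_{j\le\lambda}$, indexed by ordinals, such that
$Y_\mu=\bigcup_{j<\mu}Y_j$ for each limit ordinal $\mu\le\lambda$.

\subsection*{Coacyclic complexes}

For a complex of injectives $I$, let ${}^\perp I$ be the class of
complexes $Y$ such that $\HOM(Y,I)$ is acyclic. A complex is
\emph{coacyclic} if it lies in ${}^\perp I$ for all such $I$
\cite{Be2014}. The coacyclic complexes form a localising subcategory
of $\bfK(\A)$; in particular, contractible complexes are coacyclic.
Taking for $I$ an injective cogenerator shows that coacyclic complexes
are acyclic.

\begin{lemma}\label{le:eklof}
  Let $I$ be a complex of injectives.
  \begin{enumerate}
  \item If ${}^\perp I$ contains two terms of a short exact sequence
    of complexes, then it contains all three.
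  \item Let $(Y_j)_{j\le\lambda}$ be a chain with $\lambda$ a limit
    ordinal. If $Y_j\in{}^\perp I$ for all $j<\lambda$, then
    $Y_\lambda\in{}^\perp I$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The functor $\HOM(-,I)$ is exact.

  (2) Given a cycle $f$ in $\HOM(Y_\lambda,I)$, we construct
  compatible elements $h_j$ of $\HOM(Y_j,I)$ with $dh_j=f|_{Y_j}$ for
  $j\le\lambda$. There is an $h_0$ by assumption, and at a limit
  ordinal the earlier $h_j$ glue. Given $h_j$, extend it to an element
  $h$ of $\HOM(Y_{j+1},I)$. Then $f|_{Y_{j+1}}-dh$ is a cycle in the
  subcomplex $\HOM(Y_{j+1}/Y_j,I)$, which is acyclic by (1). Write it
  as $dg$ with $g$ in this subcomplex, and put $h_{j+1}=h+g$.
\end{proof}

\subsection*{The resolution}

For a graded object $M=(M^n)_{n\in\bbZ}$, let $GM$ be the contractible
complex with $(GM)^n=M^n\oplus M^{n-1}$ and differential
$(x,y)\mapsto(0,x)$. The functor $G$ is exact, and it is left adjoint
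to the functor that forgets the differential.

Given a complex $Y$, choose injective envelopes $Y^n\to E^n$ and
define $Y^+$ by pushing out along the counit $GY\to Y$.
\begin{equation}\label{eq:step}
\begin{tikzcd}[row sep=scriptsize]
  0\arrow{r}&GY\arrow{r}\arrow{d}&GE\arrow{r}\arrow{d}&
  G(E/Y)\arrow{r}\arrow[equal]{d}&0\\
  0\arrow{r}&Y\arrow{r}&Y^+\arrow{r}&G(E/Y)\arrow{r}&0
\end{tikzcd}
\end{equation}
The rows are exact, and the left square shows that $Y^n\to(Y^+)^n$
factors through the injective object $E^n$.

Fix a generator $U$ of $\A$ and an infinite regular cardinal $\kappa$
larger than the number of subobjects of $U$. Define a chain
$(Y_j)_{j\le\kappa}$ by $Y_0=Y$ and $Y_{j+1}=(Y_j)^+$, and set
\[\bfi Y:=Y_\kappa.\]
If $Y$ vanishes in negative degrees, then so does $\bfi Y$.

\begin{proposition}\label{pr:resolution}
  The components of $\bfi Y$ are injective, and $\bfi Y/Y$ is
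  coacyclic.
\end{proposition}
\begin{proof}
  By Baer's criterion \cite[1.10]{Gr1957}, the first assertion means
  that every morphism $f\colon V\to Y_\kappa^n$ from a subobject
  $V\subseteq U$ extends to $U$. The subobjects $f^{-1}(Y_j^n)$ with
  $j<\kappa$ increase and have union $V$. By the choice of $\kappa$,
  one of them equals $V$. Thus $f$ factors through
  $Y_j^n\to Y_{j+1}^n$, hence through an injective object, and so it
  extends to $U$.

  Each $Y_{j+1}/Y_j$ is contractible. Therefore Lemma~\ref{le:eklof}
  and induction show that $Y_j/Y$ is coacyclic for all $j\le\kappa$.
\end{proof}

\begin{corollary}\label{co:adjoint}
  The morphism $Y\to\bfi Y$ is a quasi-isomorphism, and for each
  complex of injectives $I$ it induces a bijection
  \[\Hom_{\bfK(\A)}(\bfi Y,I)\stackrel{\sim}\lto\Hom_{\bfK(\A)}(Y,I).\]
  Thus $\bfi$ is left adjoint to the inclusion
  $\bfK(\Inj\A)\to\bfK(\A)$. Each family $(I_s)$ in $\bfK(\Inj\A)$ has
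  a coproduct, namely $\bfi(\coprod_s I_s)$, where $\coprod_sI_s$ is
  formed degreewise.\qed
\end{corollary}

\subsection*{Generators}

For the rest of the paper, $\alpha$ is a regular cardinal such that
\[\C:=\A^\alpha\]
is abelian and generates $\A$. The subcategory $\C$ is essentially
small and closed under $\alpha$-small colimits; see \cite{AR1994} for
generalities on presentable objects. Since $\C$ generates, a kernel in
$\C$ is also a kernel in $\A$. So $\C$ is closed under kernels and
images.

\begin{lemma}\label{le:lift}
  Let $\coprod_s M_s\to X$ be an epimorphism with $X\in\C$. Then there
  are morphisms $X_s\to M_s$ with $X_s\in\C$, for fewer than $\alpha$
  indices $s$, such that $\coprod_s X_s\to X$ is an epimorphism.
\end{lemma}
\begin{proof}
  Write each $M_s$ as a quotient of a coproduct of objects in $\C$,
  and form the coproduct of all these objects. Then $X$ is the
  $\alpha$-directed union of the images of its $\alpha$-small
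  subcoproducts, and $\id_X$ factors through one of these images.
\end{proof}

\begin{proposition}\label{pr:generate}
  A complex of injectives $I$ with $\C\subseteq{}^\perp I$ is
  contractible.
\end{proposition}
\begin{proof}
  Let $F$ be a coproduct of objects in $\C$. A morphism $X\to F$ with
  $X\in\C$ factors through an $\alpha$-small subcoproduct, so its
  image is in $\C$. Hence any subobject $V\subseteq F$ is a sum
  $\sum_{j<\lambda}V_j$ of subobjects $V_j\in\C$, for some cardinal
  $\lambda$. We show $V\in{}^\perp I$ by induction on $\lambda$. If
  $\lambda$ is finite, then $V\in\C$. Otherwise apply
  Lemma~\ref{le:eklof}(2) to the chain of partial sums
  $\sum_{j<\mu}V_j$, which have fewer than $\lambda$ terms when
  $\mu<\lambda$.

  Every object of $\A$ has the form $F/V$, and so it lies in
  ${}^\perp I$ by Lemma~\ref{le:eklof}(1). In particular this holds
  for $Z^n=\Ker(I^n\to I^{n+1})$, whence the inclusion $Z^n\to I^n$
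  lifts to $I^{n-1}$. Thus $I^{n-1}\to Z^n$ is a split epimorphism for
  all $n$, and $I$ is contractible.
\end{proof}

\section{Compact objects}\label{se:compact}

In this section $\alpha=\aleph_0$, so that $\C=\fp\A$.

\subsection*{Fp-injective objects}

Call an object $M$ \emph{fp-injective} if $\Hom_\A(-,M)$ is exact on
$\C$. Injective objects are fp-injective. The class of fp-injective
objects is closed under coproducts and filtered colimits, because
$\Hom_\A(X,-)$ preserves these for $X\in\C$. The next lemma is
classical; cf.\ \cite{Ste1970}.

\begin{lemma}\label{le:fpinj}
  Let $0\to M'\to M\to M''\to 0$ be exact with $M'$ fp-injective. Then
  $\Hom_\A(X,-)$ keeps this sequence exact for all $X\in\C$. Moreover,
  $M$ is fp-injective iff $M''$ is.
\end{lemma}
\begin{proof}
  Let $f\colon X\to M''$ be given. Lemma~\ref{le:lift}, applied to
  $M\times_{M''}X\to X$, yields an epimorphism $p\colon X'\to X$ in
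  $\C$ and a lift $g\colon X'\to M$ of $fp$. Now $g$ maps
  $\Ker p\in\C$ into $M'$, and this restriction extends to some
  $h\colon X'\to M'$. Then $g-h$ vanishes on $\Ker p$ and induces a
  lift of $f$.

  We obtain a short exact sequence of functors on $\C$ whose first
  term $\Hom_\A(-,M')$ is an exact functor. By the nine lemma, the
  second term is exact iff the third one is.
\end{proof}

\begin{proposition}\label{pr:fpinj}
  Let $Y$ be a complex of fp-injective objects and $X\in\C$. Then
  $\HOM(X,Y)\to\HOM(X,\bfi Y)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
  We show by induction on $j\le\kappa$ that $Y_j$ has fp-injective
  components and that $\HOM(X,Y)\to\HOM(X,Y_j)$ is a
  quasi-isomorphism. Both properties pass to limit ordinals, since
  $\Hom_\A(X,-)$ and cohomology preserve filtered colimits.

  Suppose they hold for $j$, and consider the exact sequence
  \[0\lto Y_j\lto Y_{j+1}\lto G(E/Y_j)\lto 0\]
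  from \eqref{eq:step}. By Lemma~\ref{le:fpinj}, the objects
  $E^n/Y_j^n$ are fp-injective, hence so are the components of
  $Y_{j+1}$, and the sequence stays exact under $\HOM(X,-)$. As
  $G(E/Y_j)$ is contractible, $\HOM(X,Y_j)\to\HOM(X,Y_{j+1})$ is a
  quasi-isomorphism.
\end{proof}

\subsection*{Compact generation}

We use two standard facts.

First, let $\T$ be a triangulated category with coproducts and $\Sc$ a
set of compact objects. Suppose that $Y=0$ whenever
$\Hom_\T(X,Y[n])=0$ for all $X\in\Sc$ and $n\in\bbZ$. Then $\T$ is
compactly generated, and $\T^c$ is the thick subcategory $\Thick(\Sc)$
generated by $\Sc$ \cite[Theorem~2.1]{Ne1996}.

Second, let $\bfD^b_\C(\A)\subseteq\bfD(\A)$ consist of the complexes
whose cohomology is bounded and lies in $\C$. Then
\begin{equation}\label{eq:bounded}
  \bfD^b(\C)\stackrel{\sim}\lto\bfD^b_\C(\A).
\end{equation}
By the dual of \cite[Proposition~1.7.11]{KS1990}, this holds for any
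full subcategory $\C$ closed under kernels, cokernels and extensions,
provided that for each epimorphism $M\to X$ with $X\in\C$ there is a
morphism $X'\to M$ with $X'\in\C$ such that $X'\to X$ is an
epimorphism. The proviso is a case of Lemma~\ref{le:lift}. It also
gives closure under extensions: if $L=\Ker(M\to X)$ is in $\C$, then
$M$ is the pushout of $L\leftarrow\Ker(X'\to X)\to X'$.

\begin{theorem}\label{th:compact}
  The category $\bfK(\Inj\A)$ is compactly generated, and the
  canonical functor $Q\colon\bfK(\Inj\A)\to\bfD(\A)$ restricts to a
  triangle equivalence
  \[\bfK(\Inj\A)^c\stackrel{\sim}\lto\bfD^b_\C(\A)\simeq\bfD^b(\fp\A).\]
\end{theorem}
\begin{proof}
  Let $(I_s)$ be a family in $\bfK(\Inj\A)$. Its degreewise coproduct
  $Y$ has fp-injective components, and its coproduct in $\bfK(\Inj\A)$
  is $\bfi Y$. For $X\in\C$, Corollary~\ref{co:adjoint} and
  Proposition~\ref{pr:fpinj} give canonical isomorphisms
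  \[\coprod_s\Hom(\bfi X,I_s)\cong\coprod_s\Hom(X,I_s)\cong\Hom(X,Y)
    \cong\Hom(X,\bfi Y)\cong\Hom(\bfi X,\bfi Y),\]
  with morphisms taken in $\bfK(\A)$. So $\bfi X$ is compact. If
  $\Hom(\bfi X,I[n])=0$ for all $X\in\C$ and $n\in\bbZ$, then $I$ is
  contractible by Proposition~\ref{pr:generate}. Hence $\bfK(\Inj\A)$
  is compactly generated, with
  $\bfK(\Inj\A)^c=\Thick(\{\bfi X\mid X\in\C\})$.

  Each $\bfi X$ is an ordinary injective resolution of $X$. Thus $Q$
  is bijective on $\Hom(\bfi X,\bfi X'[n])$ for $X,X'\in\C$ and
  $n\in\bbZ$, and by d\'evissage it is fully faithful on
  $\bfK(\Inj\A)^c$. The essential image is a triangulated subcategory
  that contains $\C$ and is contained in the thick subcategory
  $\bfD^b_\C(\A)$. Truncating complexes shows that it is all of
  $\bfD^b_\C(\A)$, and \eqref{eq:bounded} completes the proof.
\end{proof}

\begin{remark}
  For a small abelian category $\C$, the Grothendieck category
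  $\Ind\C$ is generated by $\fp\Ind\C\simeq\C$. So we obtain
  $\bfK(\Inj\Ind\C)^c\xto{\sim}\bfD^b(\C)$, which is the formulation
  in \cite[Theorem~4.9]{Kr2015}.
\end{remark}

\section{Uncountable cardinals}\label{se:alpha}

In this section $\alpha>\aleph_0$. We treat $\bfD(\A)$ and
$\bfK(\Inj\A)$ together, as quotients of $\bfK(\A)$.

\subsection*{Small complexes}

Call a complex \emph{small} if its components lie in $\C$. Small
complexes are closed under kernels, images, cones and $\alpha$-small
colimits.

\begin{lemma}\label{le:small}
  Every complex is an $\alpha$-directed colimit of small complexes,
  and the small complexes are the $\alpha$-presentable objects of
  $\bfC(\A)$.
\end{lemma}
\begin{proof}
  Small complexes are $\alpha$-presentable, since countable limits of
  abelian groups commute with $\alpha$-filtered colimits. They
  generate $\bfC(\A)$, since they include the complexes $G(X[n])$ with
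  $X\in\C$. So every complex is the cokernel of a morphism between
  coproducts of small complexes. Restricting this morphism to
  $\alpha$-small subcoproducts in source and target gives the required
  colimit. It follows that an $\alpha$-presentable complex is a
  retract of a small one, hence small.
\end{proof}

In particular, Lemma~\ref{le:lift} applies to the category $\bfC(\A)$.

\subsection*{Factorisations}

Let $\F$ be the class of complexes $Y$ such that every chain map
$P\to Y$ with $P$ small factors as $P\to N\to Y$ with $N$ small and
coacyclic. Replacing $N$ by $N\oplus\Cone(\id_P)$, we may always take
$P\to N$ to be a monomorphism. The class $\F$ is closed under shifts
and direct summands. It contains the contractible complexes, because a
null-homotopic map out of $P$ factors through $\Cone(\id_P)$.

\begin{lemma}\label{le:closure}
  The class $\F$ has the following properties.
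  \begin{enumerate}
  \item It is closed under extensions in $\bfC(\A)$.
  \item Let $(Y_j)_{j\le\lambda}$ be a chain with $\lambda$ a limit
    ordinal. If $Y_j\in\F$ for all $j<\lambda$, then $Y_\lambda\in\F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $0\to Y'\to Y\to Y''\to 0$ be exact with $Y',Y''\in\F$, and
  let $f\colon P\to Y$ be a chain map with $P$ small. Factor
  $P\to Y''$ through a small coacyclic complex $N''$. After pulling
  back along $N''\to Y''$, we may assume $Y''=N''$. After adding a
  small summand to $P$ by Lemma~\ref{le:lift}, we may assume that
  $P\to N''$ is an epimorphism. Its kernel $K$ is small, so $K\to Y'$
  factors through a small coacyclic complex $N'$. Then $f$ factors
  through the pushout $N'\amalg_KP$. This complex is small, and it is
  coacyclic as an extension of $N''$ by $N'$.

  (2) Let $f\colon P\to Y_\lambda$ be a chain map with $P$ small.
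  Apply Lemma~\ref{le:lift} to $P=\bigcup_{j<\lambda}f^{-1}(Y_j)$ and
  take images. This gives an ordinal $\mu<\alpha$, an increasing
  sequence $(j_k)_{k<\mu}$ in $\lambda$, and small subcomplexes
  $R_k\subseteq f^{-1}(Y_{j_k})$ with sum $P$. The partial sums
  $P_k=\sum_{l<k}R_l$ form a chain of small complexes with $P_0=0$,
  $P_\mu=P$ and $f(P_{k+1})\subseteq Y_{j_k}$.

  We construct a chain $(N_k)_{k\le\mu}$ of small coacyclic complexes
  together with compatible factorisations
  \[P_k\lto N_k\lto\bigcup_{l<k}Y_{j_l}\]
  of $f|_{P_k}$. Put $N_0=0$. At a limit ordinal $k$ take the union,
  which is small since $k<\alpha$, and coacyclic by
  Lemma~\ref{le:eklof}. Given $N_k$, the pushout
  $N_k\amalg_{P_k}P_{k+1}$ is small, contains $N_k$, and maps to
  $Y_{j_k}\in\F$. Factor this map through a monomorphism into a small
  coacyclic complex $N_{k+1}$. In the end $f$ factors through $N_\mu$.
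\end{proof}

For acyclic complexes the following is well known; compare
\cite{Po2023}.

\begin{proposition}\label{pr:factor}
  A chain map $f\colon P\to Y$ from a small complex to a coacyclic
  complex factors through a small coacyclic complex. The same is true
  with `acyclic' in place of `coacyclic'.
\end{proposition}
\begin{proof}
  Let $Y$ be coacyclic, and let $(Y_j)_{j\le\kappa}$ be the chain
  defining $\bfi Y$. The complexes $\Cone(Y\to Y_j)$ form a chain. Its
  first term $\Cone(\id_Y)$ is contractible, and so are its successive
  quotients $Y_{j+1}/Y_j$. Hence $\Cone(Y\to\bfi Y)$ lies in $\F$ by
  Lemma~\ref{le:closure}. But $Y\to\bfi Y$ is null-homotopic because
  $Y$ is coacyclic, so its cone is isomorphic to $\bfi Y\oplus Y[1]$
  in $\bfC(\A)$. Thus $Y\in\F$.

  Now let $Y$ be acyclic, and write it as an $\alpha$-directed colimit
  of small complexes $P_t$. Then $f$ factors through some $P_{t_0}$.
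  For each $n$, the objects $H^n(P_t)$ lie in $\C$ and have colimit
  zero. As $\alpha$ is uncountable, we find $t_0\le t_1\le\cdots$ such
  that every $P_{t_k}\to P_{t_{k+1}}$ is zero on cohomology. The
  colimit of the $P_{t_k}$ is small and acyclic, and $f$ factors
  through it.
\end{proof}

\subsection*{Well-generated categories}

Let $\T$ be a triangulated category with coproducts. We use the same
description of $\alpha$-compact objects as \cite[\S5]{Kr2015}; see
\cite{Kr2001,Ne2001}. The category $\T$ is \emph{$\alpha$-compactly
generated}, with $\T^\alpha=\Sc$, when $\Sc$ is an essentially small
triangulated subcategory, closed under $\alpha$-small coproducts, with
these properties:
\begin{enumerate}
\item[(W1)] Each morphism $P\to\coprod_sY_s$ with $P\in\Sc$ factors
  through an $\alpha$-small subcoproduct.
\item[(W2)] If morphisms $X_s\to Y_s$ induce surjections on
  $\Hom_\T(P,-)$ for all $P\in\Sc$, then so does their coproduct.
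\item[(W3)] The only localising subcategory containing $\Sc$ is $\T$.
\end{enumerate}
In the presence of (W2), condition (W3) holds as soon as $\Sc$ detects
zero objects, meaning that $\Hom_\T(P,Y)=0$ for all $P\in\Sc$ implies
$Y=0$. This is part of the Brown representability theorem
\cite[Theorem~A and its corollary]{Kr2002}.

Let $\W\subseteq\bfK(\A)$ be either the subcategory of acyclic
complexes or the subcategory of coacyclic complexes, and put
\[\T:=\bfK(\A)/\W\qquad\text{and}\qquad\N:=\W\cap\bfK(\C).\]
In the first case $\T=\bfD(\A)$, which has small Hom sets (see, for
instance, \cite{Kr2012}). In the second case $\bfi$ induces an
equivalence $\T\xto{\sim}\bfK(\Inj\A)$, by
Corollary~\ref{co:adjoint}. Since $\W$ is closed under coproducts,
$\T$ has coproducts and $\bfK(\A)\to\T$ preserves them
\cite[Corollary~3.2.11]{Ne2001}.

\begin{theorem}\label{th:alpha}
  The category $\T$ is $\alpha$-compactly generated, and the inclusion
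  $\C\to\A$ induces a triangle equivalence
  $\bfK(\C)/\N\xto{\sim}\T^\alpha$.
\end{theorem}
\begin{proof}
  Let $P$ be small, and represent a morphism $P\to Y$ in $\T$ by a
  roof $P\leftarrow Z\to Y$, where $Z\to P$ has cone $W\in\W$. By
  Proposition~\ref{pr:factor}, the map $P\to W$ factors through some
  $N\in\N$. Form an exact triangle $P'\to P\to N\to P'[1]$ in
  $\bfK(\C)$. Then $P'\to P$ factors through $Z$ in $\bfK(\A)$. So the
  morphism is represented by a roof
  \begin{equation}\label{eq:roof}
    P\longleftarrow P'\lto Y
  \end{equation}
  in which $P'$ is small and $P'\to P$ has its cone in $\N$. In
  particular, $\bfK(\C)/\N\to\T$ is full. It is also faithful: a
  morphism of $\bfK(\C)$ that vanishes in $\T$ factors through an
  object of $\W$, and hence through an object of $\N$. The essential
  image $\Sc$ is thus an essentially small triangulated subcategory,
  and it is closed under $\alpha$-small coproducts.

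  Consider a morphism $P\to\coprod_sY_s$ in $\T$ with $P$ small. By
  \eqref{eq:roof} we may assume that it is a chain map. Write each
  $Y_s$ as a colimit of small complexes over an $\alpha$-directed set
  $\Lambda_s$. Then $\coprod_sY_s$ is a colimit over the
  $\alpha$-directed set $\prod_s\Lambda_s$, and our map factors as
  \[P\lto\coprod_sP_s\xto{\ \coprod f_s\ }\coprod_sY_s\]
  with all $P_s$ small. The first map factors through an
  $\alpha$-small subcoproduct, which gives (W1). Lifting each $f_s$
  along $X_s\to Y_s$ gives (W2).

  Finally, suppose $\Hom_\T(X,Y[n])=0$ for all $X\in\C$ and
  $n\in\bbZ$. In the coacyclic case this says
  $\C\subseteq{}^\perp(\bfi Y)$, so $\bfi Y$ is contractible by
  Proposition~\ref{pr:generate}. In the acyclic case, every morphism
  $X\to\Ker(Y^n\to Y^{n+1})$ defines a morphism $X\to Y[n]$ that
  vanishes in $\bfD(\A)$, and so it induces the zero map
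  $X\to H^n(Y)$. Since $\C$ generates, $Y$ is acyclic. Either way
  $Y=0$ in $\T$, and (W3) follows.
\end{proof}

We can now read off \cite[Theorems~5.10 and 5.12]{Kr2015}.

\begin{corollary}\label{co:alpha}
  The categories $\bfD(\A)$ and $\bfK(\Inj\A)$ are $\alpha$-compactly
  generated, and:
  \begin{enumerate}
  \item The inclusion $\A^\alpha\to\A$ gives a triangle equivalence
    $\bfD(\A^\alpha)\xto{\sim}\bfD(\A)^\alpha$.
  \item The left adjoint $\bfi$ gives a quotient functor
    $\bfK(\A^\alpha)\twoheadrightarrow\bfK(\Inj\A)^\alpha$, whose
    kernel consists of the small coacyclic complexes.
  \item Passing to the derived category gives a quotient functor
    $\bfK(\Inj\A)^\alpha\twoheadrightarrow\bfD(\A^\alpha)$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{th:alpha} to both choices of $\W$. A small
  complex is acyclic in $\C$ iff it is acyclic in $\A$, so the first
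  choice yields (1). The second choice yields (2). For (3), recall
  that coacyclic complexes are acyclic and that $Y\to\bfi Y$ is a
  quasi-isomorphism. So the functor in question identifies with the
  canonical functor between the two quotients of $\bfK(\C)$.
\end{proof}

\end{document}
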